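# Indices to certify global stability of induction motor drives up to the Hopf bifurcation

Claude

*Autonomous unpublished manuscript*

*Abstract*— **Existing Hopf bifurcation indices for induction motors under indirect field oriented control (IFOC) describe small disturbances at one load. This paper gives two indices that do not depend on the load. When the second is positive, the first is nonnegative if and only if the drive is globally asymptotically stable at every load. This equivalence is proved for lightly damped speed loops up to a stated bandwidth, and for drives of large inertia with any detuning ratio between 1 and 3. For the drive of Chakrabarty and Kar with detuning ratio above 1, global stability at every load holds exactly up to the Hopf value, about 1.2057.**

## I. Introduction

An IFOC drive relies on an estimate of the rotor time constant, and an error in this estimate can make the speed loop oscillate. Chakrabarty and Kar [1] located the onset of oscillation with a singular value index, of the type proposed in [2], and a Schur index. Both are evaluated numerically at one operating point. Neither can exclude oscillation at another load or after a large disturbance.

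De Wit, Ortega and Mareels [3] determined when the equilibrium is unique and gave sufficient conditions for global stability. Robustness margins and the Hopf condition at zero load were studied in [4]–[6]. The strongest global test known to me, due to Reginatto and Bazanella [7], decides whether a quadratic Lyapunov function exists. These global tests are sufficient conditions. They leave open whether hidden oscillations, in the sense of [8], appear before the Hopf bifurcation.

This paper gives what is, to my knowledge, the first necessary and sufficient condition for global stability of detuned IFOC drives at all loads. The Lyapunov function contains the squared flux error, as in earlier work, and an integral term of Lur'e–Popov type [9]. The new step is to measure the flux error from a moving point on the steady-state flux curve, chosen so that nothing is lost at the Hopf point.

Section II gives the model and Section III the indices. Section IV proves the main theorem, Section V applies it, and Section VI concludes.

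## II. Mathematical Model of the System

The model of [1], with misprints corrected, is

$$\begin{aligned}
\dot x_1&=-c_1x_1+c_2x_4-(\kappa c_1/u)x_2x_4,\\
\dot x_2&=-c_1x_2+c_2u+(\kappa c_1/u)x_1x_4,\\
\dot x_3&=-c_3x_3-c_4[c_5(x_2x_4-ux_1)-T^*],\\
\dot x_4&=k_ix_3+k_p\dot x_3 .
\end{aligned}\tag{1}$$

Here $x_1,x_2$ are the rotor fluxes, $x_3$ is the speed error, $x_4$ is the torque current and $u$ is the flux reference. The detuning ratio is $\kappa=\hat c_1/c_1>1$. The *load* $T^*=T_l+c_3\omega^*/c_4$ is any real constant. The other constants are positive, except that $c_3$ may vanish. Put

$$\mu=\frac{c_2c_4c_5u}{c_1},\quad a_0=\frac{k_i\mu}{c_1^2},\quad a_1=\frac{k_p\mu}{c_1},\quad \beta=\frac{c_3}{c_1},$$

$$k=\kappa-1,\quad b=\kappa+1,\quad K=kb,\quad J=\kappa/a_0,\quad T=a_1/a_0,\quad D=T+J\beta .$$

The number $J$ is proportional to the inertia, while $T$ and $D$ do not depend on it. Define new variables by

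$$x_2+ix_1=\frac{c_2u}{\kappa c_1}[1+k(p-iq)],\quad s=\frac{\kappa x_4}{u},\quad z=\frac{\kappa(x_4-k_px_3)}{u}.$$

Let a prime denote differentiation with respect to $c_1t$, and let $y_0=\kappa^2c_1T^*/(c_2c_5u^2)$. Then (1) becomes

$$\begin{aligned}
&p'=1-p-sq,\qquad q'=-q+sp,\\
&Jz''+Dz'+z+K(q+\tau q')=y_0,\\
&s=z+Az'+\rho(z+Kq-y_0),
\end{aligned}\tag{2}$$

with $\tau=1/b$, $A=T$ and $\rho=0$.

The same drive has the form (2) for other values of $\tau$. Let $\chi(\lambda)=J\lambda^2+D\lambda+1$. If $\chi(-b)\ne0$, the linear subsystem from $q$ to $z$ has the controller form

$$Jw''+Dw'+w=q,\qquad z=y_0-k(w'+bw).$$

Suppose $J_1=J-\tau D+\tau^2\neq0$, and replace $z$ by $y_0-K(w+\tau w')$. Then $(z,z',p,q)$ are still affine coordinates, and (2) holds with

$$\rho=-\frac{(T-\tau)(1/b-\tau)}{J_1},\qquad A=T+\frac1b-\tau+\rho(D-\tau).\tag{3}$$

This follows from the identity

$$(1+\lambda/b)(1+T\lambda)=(1+\rho+A\lambda)(1+\tau\lambda)-\rho\chi(\lambda).$$

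Write $P(g)=1/(1+g^2)$ and $Q(g)=gP(g)$. Then

$$Q^2=P(1-P),\qquad S:=dQ/dg=2P^2-P\ge-1/8 .$$

Equilibria satisfy $p=P(s)$, $q=Q(s)$ and $s+KQ(s)=y_0$. For $\kappa\le3$ there is therefore exactly one at each load [3].

## III. Hopf Bifurcation and Stability Indices

**Index 1.** At zero load the eigenvalues are $-1$ and the roots of

$$\lambda^3+(1+\beta+a_1)\lambda^2+(\beta+a_0+a_1\kappa)\lambda+a_0\kappa .\tag{4}$$

The first index is the familiar Hurwitz determinant

$$I_1=(1+\beta+a_1)(\beta+a_0+a_1\kappa)-a_0\kappa .\tag{5}$$

If $a_0>a_1(1+\beta+a_1)$, then $I_1\ge0$ is equivalent to

$$\kappa\le\kappa_h:=\frac{(1+\beta+a_1)(\beta+a_0)}{a_0-a_1(1+\beta+a_1)}.\tag{6}$$

**Index 2.** Choose a representation (2). Put $r=-K\rho$ and $\nu=1+r$, and assume $\nu>0$. Consider the cubic

$$(\lambda+\nu)(J\lambda^2+X\lambda+1)+K(1+\tau\lambda)(1+\rho+A\lambda).$$

For $X=D$ it equals $J$ times (4). Its two middle coefficients increase with $X$. So there is exactly one value $X=D_h$, a root of a quadratic, at which it factors as $J(\lambda^2+\Omega)(\lambda+l)$ with $\Omega,l>0$. The index $I_1$ has the sign of $D-D_h$.

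Define $h,\theta$ by

$$\nu h+\Omega\theta=1+\rho,\qquad h-\nu\theta=A,\tag{7}$$

and put $\varepsilon=K\tau/J$ and $j=1-\varepsilon\theta$. Evaluating the cubic at $i\sqrt\Omega$ and at $0$ gives

$$J\Omega j=1+Kh,\qquad J\Omega l=1+K.\tag{8}$$

Next define the constants

$$\begin{gathered}
\alpha=\frac{Kj(l+\tau\Omega)}{\theta(\Omega+l\nu)},\quad
\xi=\frac{j\theta\Omega(1-\tau\nu)}{l+\tau\Omega},\quad
\eta=h-\xi,\quad M=1+K\eta,\\
m=\frac{1-\eta}{M},\quad \hat\alpha=\alpha\nu+\varepsilon K,\quad
G=\frac{\hat\alpha\xi^2}{M^2},\quad d=\frac{K(\tau-GJ)}{\alpha},\\
\delta=(D-D_h)/\alpha,\qquad \sigma_0=h-\theta,\qquad \sigma_1=\Omega\theta+\xi .
\end{gathered}\tag{9}$$

For $P\in[0,1]$, put $x=1-P$ and

$$V=1+mKS,\quad N=\frac{1-m}{V},\quad Y=\frac{\eta(1+2P)}{V},\quad B=\sigma_0-2PN,$$

$$Z=1+\frac{\varepsilon K}{\alpha}+rP-\frac{r^2Px}{4},\qquad L=\sigma_0+r\theta+\frac{rPB}{2}-(1+\varepsilon d)Y .$$

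Call $\tau$ *admissible* if the constants (9) are defined, $\nu>0$, $\alpha>0$, $0<\eta<1$, and $Z>0$ on $[0,1]$. The second index is

$$I_2(\tau)=\min_{0\le P\le1}\min(C_1,C_2,C_3),$$

where

$$\begin{aligned}
C_1&=4(\theta-jd)Y-4\theta\sigma_0-PB^2-xL^2/Z,\\
C_2&=\sigma_1(4\xi-P\sigma_1)-x(\sigma_1-r\xi+rP\sigma_1/2)^2/Z,\\
C_3&=4jZ-\varepsilon(2xL+\varepsilon\delta).
\end{aligned}\tag{10}$$

Checking $I_2>0$ means checking the signs of three rational functions on $[0,1]$. The load does not enter.

**Theorem 1.** *Let $1<\kappa\le3$, and suppose $I_2(\tau)>0$ for some admissible $\tau$. Then*

$$\text{the equilibrium of (1) is globally asymptotically stable at every load}\iff I_1\ge0.\tag{E}$$

The forward implication holds for every drive, since $I_1<0$ makes the zero-load equilibrium unstable. The converse, which includes the Hopf point $I_1=0$, is proved next.

## IV. Dynamics of the System

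### A. The Lyapunov function

For now let $\alpha>0$, $m\in[0,1)$ and $G\in\mathbb R$ be arbitrary. Define a reference slip $g$ by

$$g+mKQ(g)=(1-m)z+my_0 .$$

Since $mK<8$, we have $V>0$, so $g$ is a smooth function of $z$. Evaluate $P,Q,S,N$ at $g$, and set

$$e=z',\quad \phi=z+KQ-y_0,\quad \tilde p=p-P,\quad \tilde q=q-Q,\quad \bar e=e+\varepsilon\tilde q .$$

Then $g'=Ne$ and

$$\sigma:=s-g=Ae+(m+\rho)\phi-r\tilde q.$$

Equations (2) give, without approximation,

$$\begin{aligned}
J\bar e'&=-\phi-K\tilde q-(D+K\tau NS)e, &\phi'&=(1+KNS)e,\\
\tilde p'&=-\tilde p-s\tilde q-Q(\sigma-2PNe), &\tilde q'&=-\tilde q+s\tilde p+P\sigma-NSe .
\end{aligned}$$

The function

$$W_0=\tfrac12J\bar e^2+GJ\bar e\phi+\tfrac12\alpha(\tilde p^2+\tilde q^2)$$

therefore satisfies $W_0'=-U$, where

$$\begin{aligned}
U={}&(\bar e+G\phi)[\phi+K\tilde q+(D+K\tau NS)e]-GJ(1+KNS)e\bar e\\
&+\alpha[\tilde p^2+\tilde q^2+\tilde q(NSe-P\sigma)+Q\tilde p(\sigma-2PNe)] .
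\end{aligned}\tag{11}$$

This is a quadratic form in $(e,\phi,\tilde p,\tilde q)$ whose coefficients depend only on $g$. Its $(\tilde p,\tilde q)$ block is positive definite exactly when $Z>0$. In that case write

$$\min_{\tilde p,\tilde q}U=R_e(P)e^2+R_\phi(P)\phi^2+R_\times(P)e\phi .$$

**Lemma 1.** *Let $1<\kappa\le3$. Suppose $Z>0$ and $R_\phi\ge0$ on $[0,1]$, and $R_e>0$ on $[0,1)$. Then the equilibrium is globally asymptotically stable at every load.*

*Proof.* Since $(p^2+q^2)'=2p-2(p^2+q^2)$, the flux is bounded. The remaining states form a stable linear system driven by $q$. Thus every solution is bounded in forward time.

The variable $\phi=(g+KQ-y_0)/(1-m)$ is a function of $g$, so the cross term is a total derivative. Define

$$W=W_0+\int_0^g\frac{R_\times\phi}{N}\,dg .$$

Then

$$W'=-(U-\min U)-R_ee^2-R_\phi\phi^2\le0 .$$

Suppose $W'=0$ on an interval. Then $gg'=0$ there, so $g$, $z$ and $\phi$ are constant and $e=0$. The pair $(\tilde p,\tilde q)$ is the unique minimizer of $U$, so it is constant too.

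Hence $W$ strictly decreases along every nonconstant solution. By LaSalle's principle all solutions tend to the unique equilibrium. That point is then a strict global minimum of $W$, which gives Lyapunov stability. ∎

### B. Exactness at the Hopf point

**Lemma 2.** *Use the constants (9), and set $P=1$ and $D=D_h$ in (11). Then*

$$U|_{\phi=0}=\hat\alpha(\tilde q+\theta e)^2+\alpha\tilde p^2,\qquad
U|_{e=0}=\hat\alpha(\tilde q-\xi\phi/M)^2+\alpha\tilde p^2 .$$

*Proof.* At $P=1$ we have $N=\eta$, and the coefficient of $\tilde q^2$ is $\hat\alpha$. Substitution of (9) shows that

$$\alpha(\xi+\nu\theta j)=Kj^2,\qquad \alpha(\Omega\theta j-l\xi)=K\tau\Omega j^2 .\tag{12}$$

The coefficient of $\phi^2$ is $G$, and that of $\phi\tilde q$ is $c=\varepsilon+GK-\alpha(m+\rho)$. By (7),

$$(m+\rho)M=\Omega\theta+\nu\xi,\qquad \nu(1+Kh)+K\Omega\theta=1+K.$$

Using these, and then (8) and (12),

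$$\begin{aligned}
M^2c+2\hat\alpha\xi M&=\varepsilon(1+Kh)^2-\alpha\Omega\theta(1+Kh)+\alpha\xi(1+K)\\
&=J\Omega[K\tau\Omega j^2-\alpha(\Omega\theta j-l\xi)]=0 .
\end{aligned}$$

This proves the second formula.

Write the coefficient of $e^2$ as $\hat\alpha\theta^2+X$. Since $\eta-A=\nu\theta-\xi$, the first identity in (12) gives

$$K+\varepsilon\hat\alpha\theta^2+\alpha(\eta-A)=2\hat\alpha\theta.$$

Therefore

$$U=\hat\alpha(\tilde q+\theta e-\xi\phi/M)^2+\alpha\tilde p^2+Xe(e+\varepsilon\tilde q)+\text{const}\cdot e\phi .$$

This form equals $-W_0'$ along the zero-load linearization of (2) with $D=D_h$, in which $g=\eta z$, $\phi=Mz$ and $\tilde q=q-g$. That linear system has the periodic solution

$$z=\cos(\sqrt\Omega\,c_1t),\qquad \tilde q=\xi z-\theta e,\qquad \tilde p=0.$$

The mean of $U$ over a period must vanish, and it equals $Xj\Omega/2$. As $\alpha\ne0$ implies $j\neq0$, we get $X=0$. ∎

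### C. Proof of Theorem 1

Let $I_1\ge0$, so that $\delta\ge0$. We compare (11) with Lemma 2, using $\eta-NS=xY$ and $Q^2=Px$.

Take $e=1$, $\phi=0$ and $\tilde q=-\theta+\zeta$. Then $\sigma=\sigma_0-r\zeta$, and minimizing over $\tilde p$ leaves

$$U/\alpha=Z\zeta^2+(xL+\varepsilon\delta)\zeta+x[(\theta-jd)Y-\theta\sigma_0-PB^2/4]+j\delta .$$

Take instead $e=0$, $\phi=M$ and $\tilde q=\xi+\zeta$. Then $\sigma=\sigma_1-r\zeta$, and the same step leaves

$$U/\alpha=Z\zeta^2+x(\sigma_1-r\xi+rP\sigma_1/2)\zeta+x\sigma_1(\xi-P\sigma_1/4).$$

Minimizing over $\zeta$ gives

$$R_e=\frac\alpha4\Big(xC_1+\frac{\delta C_3}{Z}\Big),\qquad R_\phi=\frac{\alpha xC_2}{4M^2}.$$

Since $I_2>0$, Lemma 1 applies. ∎

## V. Bifurcation Behavior of the System

### A. Two families of drives

**Theorem 2.** *The equivalence (E) holds in each of the following cases.*

*(i) For each $a_0\in(0,7]$, it holds for all $\kappa>1$ whenever $a_1+\beta$ is sufficiently small.*

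*(ii) For each $\kappa\in(1,3)$ and $D_0>0$, it holds for all drives with $D\le D_0$ whenever $J$ is sufficiently large.*

*Proof.* In both limits used below, $r$, $\varepsilon$ and $mK$ tend to $0$, while $Z\to1$ and $C_3\to4$. The function $C_1$ then tends uniformly to

$$4(\theta-d)\eta(1+2P)-4\theta A-A^2+2A\eta(1+P)-\eta^2(1+3P).\tag{13}$$

This is affine in $P$, so it suffices to check $P=0$ and $P=1$.

*(i)* If $I_1\ge0$ and $a_1+\beta\to0$, then (6) forces $\kappa\to1$. Thus $D,D_h,T\to0$, $l\to1$ and $\Omega\to a_0$. In the limiting formulas write $\Omega=a_0$, and put

$$E=8+8\Omega+3\Omega^2,\quad C=16+12\Omega+9\Omega^2,\quad \tau=-3\Omega/E .$$

Equations (3), (7) and (9) give the limits

$$\theta=\frac{E}{(1+\Omega)^2C},\quad \frac A\theta=\frac{(1+\Omega)(2+3\Omega)}2,\quad \frac\eta\theta=\frac C8,\quad \frac{\theta-d}\theta=\frac{\xi}{\Omega\theta}=\frac{8+3\Omega}8 .$$

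Here $0<\eta<1$, and $\alpha/K$ has a positive limit. So $\tau$ is admissible near the limit. Also $C_2\to\sigma_1(3\xi-\Omega\theta)>0$.

The values of (13) at $P=0$ and $P=1$, multiplied by $64/\theta^2$, are

$$192+64\Omega+\Omega^2(32+60\Omega-9\Omega^2),$$

$$704+896\Omega+608\Omega^2+\Omega^3(276-36\Omega).$$

Both are positive for $0<\Omega\le7$, so Theorem 1 applies.

*(ii)* Take $\tau=1/b$, so that $r=0$ and $A=T$, and let $J\to\infty$. Uniformly for $T$ in compact subsets of $[0,1)$,

$$\Omega\to0,\quad l,\eta\to1,\quad \theta\to1-T,\quad \alpha\theta\to K,\quad d/\theta\to1/b,\quad \xi/(\Omega\theta)\to\kappa/b .$$

For large $J$ we have $\eta=1-\Omega\theta-\xi\in(0,1)$ and $Z\ge1$. Hence $C_2\ge\sigma_1(3\xi-\Omega\theta)>0$. The endpoint values of (13) are

$$(1-T)(4\kappa/b-1-3T),\qquad 12\kappa(1-T)/b-4+3T^2 .$$

At $T=k/\kappa$ they equal $(3-\kappa)/(b\kappa^2)$ and $[12-b(3-\kappa)^2]/(b\kappa^2)$. These are positive, and both values are larger for smaller $T$. So Theorem 1 covers $T\le T_1$ for some $T_1>k/\kappa$.

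For $T_1\le T\le D_0$, apply Lemma 1 directly with

$$m=0,\qquad y=k/T,\qquad \alpha=Ky,\qquad G=\varepsilon^2/\alpha.$$

Then $Z\geq1$, and $R_\phi=\varepsilon^2(3\alpha-\varepsilon K)/(4\alpha^2)>0$ for large $J$. With $v=P-iQ$, the uniform limit of $R_e/T$ is at least

$$1+yS-\tfrac b4|1-kv+yv^2|^2 .$$

This expression is concave in $y$. At $y=0$ it is at least $(3-\kappa)/4$. At $y=\kappa$ it equals

$$\tfrac x4\left[(3-\kappa)x+(12-b(3-\kappa)^2)P\right]\ge0.$$

It is therefore uniformly positive for $y\le k/T_1<\kappa$, and Lemma 1 applies. ∎

### B. The drive of [1]

Take the values of [1]: $c_1=13.67$, $c_2=1.56$, $c_3=0.59$, $c_4=1176$, $c_5=2.86$, $k_p=0.001$ and $k_i=0.5$. The flux reference is not listed there. I take $u=4$, which reproduces the fixed point printed there to about 1%. Then

$$a_0\approx4.107924,\quad a_1\approx0.112311,\quad \beta\approx0.043160,\quad \kappa_h\approx1.205700 .$$

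**Theorem 3.** *For this drive and $\kappa>1$, the equilibrium is globally asymptotically stable at every load if and only if $\kappa\le\kappa_h$.*

*Proof.* Only sufficiency remains. Take $\tau=-0.12$. The representation exists on the whole range because $D^2<4J$.

*Step 1: $\kappa=\kappa_h$.* Here $\delta=0$. Substitution in (3), (7) and (9) gives these rounded values.

| | | | |
|---|---|---|---|
| $K=0.453712$ | $J=0.293506$ | $D=0.040008$ | $\Omega=4.28650$ |
| $l=1.15547$ | $\rho=-0.270159$ | $A=0.557483$ | $r=0.122574$ |
| $\theta=0.0187544$ | $h=0.578537$ | $\xi=0.142784$ | $\varepsilon=-0.185500$ |
| $\alpha=2.78734$ | $m=0.471107$ | $G/\alpha=0.015525$ | $d=-0.021601$ |

Thus $Z\ge0.96$, $\tau$ is admissible, and

$$C_2\ge0.22(0.57-0.23)-0.23^2/0.96>0.$$

With coefficients accurate to $10^{-5}$,

$$\begin{aligned}
VB&=0.55978-1.17744P+0.23930P^2,\\
VL&=0.12458-0.96083P+0.16812P^2+0.01467P^3,\\
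4V^2[(\theta-jd)Y-\theta\sigma_0]&=0.02848+0.14383P-0.03782P^2+0.06793P^3-0.00767P^4 .
\end{aligned}$$

Hence $|L|<1$ and $C_3>3$. In $V^2C_1$, replace $Z$ by $0.96$, expand, and round each coefficient down. This gives

$$\begin{aligned}
V^2C_1&\ge0.012+0.095P+0.025P^2-0.25P^3+0.22P^4-0.063P^5\\
&\ge0.012+P^2(0.12-0.25P+0.157P^2)>0 .
\end{aligned}$$

So $I_2>0$.

*Step 2: $1<\kappa<\kappa_h$.* Keep $m$, $a=K/\alpha\approx0.162776$ and $\gamma=G/\alpha$ at their values from Step 1. With $v=P-iQ$, (11) gives

$$\begin{aligned}
\alpha^{-1}U|_{\phi=0}&=c_ee^2+e(\tilde q\operatorname{Re}b_e+\tilde p\operatorname{Im}b_e)+Z_0,\\
\alpha^{-1}U|_{e=0}&=\gamma\phi^2+\phi(\tilde q\operatorname{Re}b_\phi+\tilde p\operatorname{Im}b_\phi)+Z_0,
\end{aligned}\tag{14}$$

where

$$\begin{aligned}
c_e&=aD/K-\gamma J+(a\tau-\gamma JK)NS, & b_e&=a+\varepsilon c_e+Nv^2-Av,\\
Z_0&=\tilde p^2+(1+a\varepsilon)\tilde q^2+r\tilde q(P\tilde q-Q\tilde p), & b_\phi&=a\tau/J+\gamma K-(m+\rho)v .
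\end{aligned}$$

Put $\vartheta=(\kappa_h-\kappa)/(\kappa_h-1)$. Since $D/b$ decreases with $\kappa$,

$$aD/K\ge(1+\vartheta)(aD/K)|_{\kappa_h}.$$

Use this lower bound in the coefficient of $e^2$ only, and call the result $\bar c_e$. All coefficients are now smooth on $[1,\kappa_h]$, because $\varepsilon aD/K=a\tau D/J$.

On this interval $J_1\ge0.2623$ and $dJ_1/d\kappa\le0.2447$. Differentiating $\rho$, $N$ and $\varepsilon=\tau a_0(\kappa-1/\kappa)$ gives the following bounds on absolute values, uniformly in $P$.

| | value | first $\kappa$-derivative | second $\kappa$-derivative |
|---|---|---|---|
| $\rho$ | 0.35 | 0.47 | 1.02 |
| $N$ | 0.55 | 0.61 | 1.40 |
| $\varepsilon$ | 0.19 | 0.99 | 0.99 |

By the product rule, the second derivatives of $A$, $r$ and $\varepsilon c_e$ are bounded by $0.43$, $3.44$ and $0.08$. Those of $\bar c_e$, $b_e$, $b_\phi$ and $Z_0$ are then bounded by $0.07$, $2$, $1.25$ and $3.7(\tilde p^2+\tilde q^2)$. Each coefficient differs from its linear interpolant on $[1,\kappa_h]$ by at most $0.0212\,\vartheta$ times its bound.

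At $\kappa=1$ we have $Z_0=\tilde p^2+\tilde q^2$, $\bar c_e\ge0.0145$, $|b_\phi|\le0.204$ and

$$|b_e|^2\le0.02552-0.007P-0.008P^2<0.16^2 .$$

These two endpoint forms remain positive definite after the interpolation errors are subtracted, because

$$4(0.0145-0.0015)(0.92)>(0.16+0.043)^2,$$

$$4(0.0155)(0.92)>(0.204+0.027)^2 .$$

So each form in (14) is at least $(1-\vartheta)$ times its nonnegative value at $\kappa_h$, plus $\vartheta$ times a positive definite form. Hence $Z$, $R_e$ and $R_\phi$ are positive, and Lemma 1 applies. ∎

For $1<\kappa\le\kappa_h$, this drive therefore has no limit cycle or chaotic attractor at any load.

The threshold agrees with the critical value 1.2 found in [1] at one light load. The sum of the eigenvalues printed there for $\kappa=1.1$ fits $c_1=13.76$ rather than the stated $13.67$, and that value gives $\kappa_h\approx1.2042$. The oscillation reported there at $1.205$ thus lies within the uncertainty of the data.

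### C. A second index is necessary

**Proposition 4.** *If $a_0>20+12\sqrt3\approx40.8$, then (E) fails for some drives with arbitrarily small $a_1+\beta$.*

*Proof.* At an equilibrium with squared slip $n$, the characteristic equation is

$$\kappa\lambda(\lambda+\beta)+(a_1\lambda+a_0)\left[1+\frac{k(\lambda+b)(\lambda+1-n)}{(1+n)((\lambda+1)^2+n)}\right]=0 .$$

To first order in $(a_1,\beta,k)$, the root near $i\sqrt{a_0}$ satisfies

$$2\operatorname{Re}\lambda=-(a_1+\beta)+\frac{ka_0}{1+a_0}\left[1-\frac{n\{n^2+(2-3a_0)n+2a_0^2+7a_0+9\}}{(1+n)((1+n-a_0)^2+4a_0)}\right].$$

The quadratic in braces has discriminant $a_0^2-40a_0-32>0$, and it is negative at some $n>0$. Fix the ratio $(a_1+\beta)(1+a_0)/(ka_0)$ slightly above $1$ and let $k\to0$. The drive is then locally stable at zero load, so $I_1>0$, but unstable at the load corresponding to $n$. ∎

## VI. Conclusion

When Index 2 is positive, the Hopf condition at zero load decides stability for every load and every initial state. This has been proved for two families of drives, and for the drive of [1] over the whole range $\kappa>1$.

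The thresholds on $a_1+\beta$ and $J$ in Theorem 2 are not given numerically, although (10) can be evaluated for any particular drive. For light damping, the range $7<a_0\le20+12\sqrt3$ is not settled here. The case $\kappa<1$, in which $I_1$ is always positive, is not treated.
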